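# A short proof of the Bristiel–Caputo entropy inequality for permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bristiel and Caputo found the optimal constant, and the extremal functions, in the mean-field block factorization of entropy on the symmetric group. The known proofs rest on a sharp inequality on the probability simplex, followed by induction on the number of points. We replace both by a direct argument. Shannon entropy is exactly the expected logarithm of a random "soft count" of the possible values. Given this identity, the full theorem follows from Jensen's inequality and the chain rule. The same argument gives a permanent bound that contains both the Bristiel–Caputo bound and Brégman's theorem.

## 1. Introduction

### The theorem

Let $V=\{1,\dots,n\}$ with $n\ge2$, and let $\mu$ be the uniform measure on the set $\mathcal S_n$ of permutations $\sigma=(\sigma_x)_{x\in V}$. For $A\subset V$, write $\sigma_A$ for the restriction of $\sigma$ to $A$, and $\sigma(A)$ for the unordered set of labels $\{\sigma_x:x\in A\}$. For $f:\mathcal S_n\to[0,\infty)$ put

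$$
\mu_Af=\mu[f\mid\sigma_{A^c}],\qquad \operatorname{Ent}_Af=\mu_A\Big[f\log\frac f{\mu_Af}\Big],\qquad \operatorname{Ent}f=\operatorname{Ent}_Vf .
$$

**Theorem** (Bristiel–Caputo [3, Theorem 1.9]). *Let $w_2,\dots,w_n\ge0$. The largest $\kappa$ such that*

$$
\kappa\operatorname{Ent}f\le\sum_{\ell=2}^n w_\ell\sum_{|A|=\ell}\mu[\operatorname{Ent}_Af]\qquad\text{for all }f\ge0 \tag{1}
$$

*is*

$$
\kappa_*=\sum_{\ell=2}^n w_\ell\binom n\ell\frac{\log \ell!}{\log n!}.
$$

*If $w_\ell>0$ for some $\ell<n$, then the nonconstant functions attaining equality with $\kappa=\kappa_*$ are exactly the positive multiples of Dirac masses.*

The two provisos in the last sentence are implicit in [3]. Equality is automatic if $f$ is constant or if only $w_n$ is nonzero.

### Earlier proofs

The analytic core of the known proofs is the following inequality, for a probability vector $p$ on $m$ points:

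$$
H\Big(\frac{1-p_1}{m-1},\dots,\frac{1-p_m}{m-1}\Big)\ \ge\ \log(m-1)+\Big(1-\frac{\log(m-1)}{\log m}\Big)H(p). \tag{2}
$$

Here $H$ is Shannon entropy.

- Bristiel and Caputo prove (2) by showing that an optimizer takes two values and then eliminating cases through polynomial sign estimates [3, Lemma 2.7]. One induction gives their one-particle theorem [3, Theorem 1.1]. A second induction, with a convexity argument on sets of labels, gives the Theorem.
- Gu and Polyanskiy [8] had obtained (2) as the contraction coefficient of the colouring channel. They reduce it to a one-parameter family using Lagrange multipliers.
- The simplest earlier treatment I know is that of Frieze and Pérez-Giménez [7, Appendix B]. They prove (2) through the auxiliary function $-(1-t)\log(1-t)+\gamma t\log t$, for a suitable $\gamma$. A short induction with Shannon entropies then gives the inequality for blocks of size $n-1$. Other block sizes can be reached from that case by conditioning and iterating.

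Semigroup and curvature methods [1, 4] apply to arbitrary weights but are not sharp here. They give $\ell(\ell-1)/(n(n-1))$ in place of $\log\ell!/\log n!$.

### What is new

The contribution is the proof, which is contained in Sections 2 and 3. It covers all block sizes and the equality cases. It has no optimization over the simplex, no analysis of critical points or derivatives, and no induction on $n$.

The new step is the use of the identity in Lemma 1. It reduces the whole one-particle theorem, of which (2) is a special case, to the fact that $r\mapsto r^\theta$ lies above its chord for $0\le\theta\le1$. The two endpoints of the chord correspond to the two equality cases.

Some ingredients are borrowed. Averaging the chain rule over sets of a given size goes back to Han [9]. Remembering only the set of available labels is Radhakrishnan's idea [12], and a one-step form of it is used in [7]. The variable $T$ in Lemma 1 is the auxiliary height of slice sampling [11]. A related layer decomposition underlies Li's approximation to entropy [10]. I claim no priority for the elementary identity itself.

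## 2. Entropy as a soft count

A uniform random variable has entropy equal to the logarithm of the number of its values. This remains true on average for any random variable, if unlikely values are counted fractionally.

**Lemma 1.** *Let $X$ take values in a finite set $S$, with law proportional to weights $p_j\ge0$. Let $U$ be uniform on $(0,1)$ and independent of $X$, and put*

$$
r_j=\min\Big\{1,\ \frac{p_j}{U\,p_X}\Big\}.
$$

*Then $H(X)=\mathbb E\log\sum_{j\in S}r_j$.*

*Proof.* Rescaling the weights does not change the $r_j$, so assume $\sum_jp_j=1$. The variable $T=Up_X$ has the continuous distribution function $F(t)=\sum_j\min\{t,p_j\}$, $t\ge0$. Hence $F(T)$ is uniform on $(0,1)$, just as $U$ is. Since $\sum_jr_j=F(T)/T$,

$$
\mathbb E\log\sum_jr_j=\mathbb E\log F(T)-\mathbb E\log U-\mathbb E\log p_X=H(X).\qquad\square
$$

**Lemma 2.** *Let $X$ take values in a set $S$ of size $m\ge2$, and let $1\le k\le m$. Given $X$, let $K$ be uniform among the $k$-subsets of $S$ that contain $X$. Then*

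$$
H(X\mid K)\le\frac{\log k}{\log m}\,H(X).
$$

*If $1<k<m$, equality forces $X$ to be constant or uniform on $S$.*

*Proof.* Let $p$ be the law of $X$. Take $U$ independent of $(X,K)$, define $r_j$ as in Lemma 1, and put

$$
R=\sum_{j\in S}r_j,\qquad R_K=\sum_{j\in K}r_j,\qquad\theta=\frac{\log k}{\log m}.
$$

Given $K$, the law of $X$ is proportional to $p$ on $K$. So Lemma 1, applied once directly and once conditionally on $K$, gives

$$
H(X)=\mathbb E\log R,\qquad H(X\mid K)=\mathbb E\log R_K .
$$

We have $r_X=1$ and $1\le R\le m$. Given $(X,U)$, each $j\ne X$ belongs to $K$ with probability $(k-1)/(m-1)$. Therefore

$$
\mathbb E[R_K\mid X,U]=1+\frac{k-1}{m-1}(R-1)\le R^\theta. \tag{3}
$$

The inequality holds because $R^\theta$ is concave in $R$, and the two sides agree at $R=1$ and at $R=m$. By Jensen's inequality, $\mathbb E\log R_K\le\theta\,\mathbb E\log R$, as claimed.

If $1<k<m$, the concavity is strict, so equality forces $R\in\{1,m\}$ almost surely. Let $p_*=\max_jp_j$. On the event $p_X=p_*$, the variable $R$ is a continuous function of $U$ that tends to $1/p_*$ as $U\to1$. Hence $p_*=1$ or $p_*=1/m$. $\square$

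## 3. Proof of the Theorem

**Step 1: Shannon form.** By homogeneity, assume $\mu[f]=1$. Let $\sigma$ be a random permutation with law $\nu=f\mu$. On the support of $\nu$ we have $f/\mu_Af=|A|!\,\nu(\sigma\mid\sigma_{A^c})$, so

$$
\mu[\operatorname{Ent}_Af]=\log|A|!-H(\sigma\mid\sigma_{A^c}).
$$

Let $H_\ell$ be the average of $H(\sigma\mid\sigma_{A^c})$ over the sets $A$ of size $\ell$. Thus $H_1=0$ and $H_n=H(\sigma)$. With $\kappa=\kappa_*$, the right side of (1) minus the left side equals

$$
\sum_{\ell=2}^n w_\ell\binom n\ell\log(\ell!)\,\Big(\frac{H_n}{\log n!}-\frac{H_\ell}{\log\ell!}\Big). \tag{4}
$$

For a Dirac mass, every $H_\ell$ vanishes and $\operatorname{Ent}f>0$. So Dirac masses give equality, and no constant larger than $\kappa_*$ is possible. We must show that each bracket in (4) is nonnegative.

**Step 2: the normalized increments increase.** Let $h_k$ be the average of $H(\sigma_x\mid\sigma_{A^c})$ over all pairs $x\in A$ with $|A|=k$. Averaging the chain rule

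$$
H(\sigma\mid\sigma_{A^c})=H(\sigma_x\mid\sigma_{A^c})+H(\sigma\mid\sigma_{A^c\cup\{x\}})
$$

gives $H_k=h_k+H_{k-1}$. Hence $H_\ell=h_2+\dots+h_\ell$.

Let $2\le k<m\le n$, and fix $x\in B\subset V$ with $|B|=m$. Independently of $\sigma$, choose $A$ uniformly among the $k$-sets with $x\in A\subset B$. Then

$$
H(\sigma_x\mid A,\sigma_{A^c})\ \le\ H\big(\sigma_x\mid\sigma(A),\sigma_{B^c}\big)\ \le\ \frac{\log k}{\log m}\,H(\sigma_x\mid\sigma_{B^c}). \tag{5}
$$

The first inequality holds because $(A,\sigma_{A^c})$ determines both $\sigma(A)$ and $\sigma_{B^c}$. The second is Lemma 2, applied conditionally on $\sigma_{B^c}$. Indeed, this conditioning fixes the set $S=\sigma(B)$, and given $\sigma$, the set $K=\sigma(A)$ is uniform among the $k$-subsets of $S$ containing $X=\sigma_x$.

Averaging (5) over $(x,B)$ shows that the numbers $c_k=h_k/\log k$ satisfy

$$
c_2\le c_3\le\dots\le c_n .
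$$

Now

$$
\frac{H_\ell}{\log\ell!}=\frac{c_2\log2+\dots+c_\ell\log\ell}{\log2+\dots+\log\ell} \tag{6}
$$

is a weighted mean of $c_2,\dots,c_\ell$, so it is nondecreasing in $\ell$. This proves (1) with $\kappa=\kappa_*$.

**Step 3: equality.** Suppose that (4) vanishes and that $w_\ell>0$ for some $2\le\ell<n$. The means (6) at $\ell$ and at $n$ then agree, which forces $c_2=\dots=c_n$. So (5), with $k=2$ and $B=V$, is an equality for every $x$. By Lemma 2, each $\sigma_x$ is constant or uniform on $V$.

The two types cannot coexist, since the value of a constant coordinate is forbidden to all the others. If all coordinates are constant, then $\nu$ is a Dirac mass. If all are uniform, then $c_n=1$, so every $c_k$ equals $1$ and (6) gives $H(\sigma)=\log n!$. Thus $\nu=\mu$ and $f$ is constant. $\blacksquare$

## 4. Consequences

Nothing in this section is needed for the Theorem.

### One particle

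Let $g\ge0$ have mean $1$ on $V$, and let $\bar g_A$ be its mean on $A$. In Lemma 2, take $X$ with law $g/n$ and $k=\ell$. Then

$$
\frac1n\sum_xg(x)\log g(x)=\log n-H(X),
$$

$$
\frac1n\sum_{|A|=\ell}\sum_{x\in A}g(x)\log\frac{g(x)}{\bar g_A}=\binom{n-1}{\ell-1}\big(\log\ell-H(X\mid K)\big).
$$

So Lemma 2 is the Shannon form of [3, Theorem 1.1], and Section 2 reproves that theorem too. The case $k=m-1$ is (2).

The proof of Lemma 2 used only two facts about $K$: the conditional law of $X$ given $K$, and the inclusion probability $(k-1)/(m-1)$. The lemma therefore also holds when $K$ is a uniformly chosen block through $X$ in any $2$-design on $S$ with block size $k$.

### Permanents

For $d\ge2$ put $q(d)=d\log d/\log d!$. Inserting Lemma 2 into Radhakrishnan's proof [12] of Brégman's theorem gives the following bound.

**Corollary.** *Let $M$ be a nonnegative $n\times n$ matrix whose row $M_x$ has at most $d_x$ nonzero entries, where $2\le d_x\le n$. Then*

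$$
\operatorname{per}M\le\prod_{x\in V}\|M_x\|_{q(d_x)}. \tag{7}
$$

*Proof.* Assume $\operatorname{per}M>0$, and let $\sigma$ have law $\prod_xM_{x,\sigma_x}/\operatorname{per}M$. Choose a set $S_x$ of size $d_x$ containing the support of $M_x$. Order the rows uniformly at random, independently of $\sigma$. Let $K_x$ be the set of labels in $S_x$ that are not taken by rows preceding $x$.

Given $\sigma$, the $d_x$ rows in $\sigma^{-1}(S_x)$, which include $x$, appear in uniform order. So $|K_x|$ is uniform on $\{1,\dots,d_x\}$ and independent of $\sigma$. Given $\sigma$ and $|K_x|=k$, the set $K_x$ is uniform among the $k$-subsets of $S_x$ containing $\sigma_x$. Apply the chain rule in the random order, keep only $K_x$ from the conditioning, and use Lemma 2:

$$
H(\sigma)\le\sum_xH(\sigma_x\mid K_x)\le\sum_x\frac1{d_x}\sum_{k=1}^{d_x}\frac{\log k}{\log d_x}\,H(\sigma_x)=\sum_x\frac{H(\sigma_x)}{q(d_x)}. \tag{8}
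$$

We finish with the usual duality step [5]. Gibbs' inequality states that $H(Y)+\mathbb E\log b_Y\le\log\sum_jb_j$ for nonnegative weights $b_j$, with equality exactly when the law of $Y$ is proportional to $b$. Taking $Y=\sigma_x$ and $b_j=M_{x,j}^{q(d_x)}$ gives

$$
\log\operatorname{per}M=H(\sigma)+\sum_x\mathbb E\log M_{x,\sigma_x}\le\sum_x\log\|M_x\|_{q(d_x)}.\qquad\square
$$

A $0/1$ row with $d\ge2$ ones has $q(d)$-norm $(d!)^{1/d}$, and a row with a single one has every norm equal to $1$. So (7) contains Brégman's theorem [2].

Now take $d_x=n$ for all $x$, and write $q=q(n)$, so that $n^{n/q}=n!$. Since $\|v\|_q\le\max\{1,n^{1/q-1/s}\}\|v\|_s$ for $v\in\mathbb R^n$, we obtain

$$
\operatorname{per}M\le\max\Big\{1,\frac{n!}{n^{n/s}}\Big\}\prod_x\|M_x\|_s\qquad(s\ge1). \tag{9}
$$

This is [3, Corollary 1.14]. It had been conjectured by Caputo, by Carlen, Lieb and Loss [6], and by Samorodnitsky [13].

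Finally, suppose that $n\ge3$, that $M$ has no zero row, and that equality holds in (9). Then equality holds in (8) with $d_x=n$. Since $H_{n-1}=H(\sigma)-\frac1n\sum_xH(\sigma_x)$, the bracket in (4) vanishes at $\ell=n-1$. By Step 3, $\sigma$ is deterministic or uniform. Equality in Gibbs' inequality then shows that, up to rescaling its rows, $M$ is a permutation matrix or the all-ones matrix. The former attains (9) exactly when $s\le q$, and the latter exactly when $s\ge q$.
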